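\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{conv}[thrm]{Convention}
\newcommand{\QH}{\boldsymbol{G}(\mathbb P)}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{abstract}
An elementary proof is given of the theorem of Ivanov, Vassilev and Zamkovoy
which characterizes the integrable para-contact hermitian manifolds that are
locally conformal to the hyperbolic Heisenberg group. The flat coordinates are
constructed directly. In dimension greater than three they are quotients of
normal coordinates centered at two points of a leaf space. In dimension three
they come from a linear system of three ordinary differential equations. No
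Cartan connection is used, and no integrability conditions have to be verified.
\end{abstract}

\title[The paracontact local flatness theorem]
{An elementary proof of the\\ paracontact local flatness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A para-contact hermitian structure on a smooth manifold $M^{2n+1}$ consists of a
contact form $\eta$, an involution $I$ of $\HH=\ker\eta$ and a pseudo-Riemannian
metric $g$ on $\HH$, related by
\[
d\eta(A,B)=2g(IA,B),\qquad g(IA,IB)=-g(A,B).
\]
The eigenbundles $H^\pm$ of $I$ are then isotropic, of rank $n$, and dual to
each other through $g$. The structure is \emph{integrable} if both are
involutive. A \emph{para-contact (pc) conformal change} keeps $I$ and multiplies
$\eta$ and $g$ by a nowhere vanishing function.

The model is the hyperbolic Heisenberg group $\QH=\R^{2n}\times\R$ with the form
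\[
\tilde\Theta=-\tfrac12\,dt-\textstyle\sum_k(u_k\,dv_k-v_k\,du_k),
\]
where $I$ interchanges the horizontal lifts of $\partial/\partial u_k$ and
$\partial/\partial v_k$. We call $M$ \emph{pc flat} if it is locally pc conformal
to $\QH$. Ivanov, Vassilev and Zamkovoy \cite{IVZ} introduced the pc conformal
curvature $W^{pc}$ and, for $n=1$, a symmetric tensor $F$; the definitions are
recalled in \eqref{defW} and \eqref{defF}. The aim of this note is a short proof
of their two main results.

\begin{thrm}\label{main1}
On an integrable para-contact hermitian manifold,
$W^{pc}_{\mu\eta}=\mu W^{pc}_\eta$ for every nowhere vanishing smooth function
$\mu$.
\end{thrm}

\begin{thrm}\label{main2}
The following hold on every integrable para-contact hermitian manifold
$(M^{2n+1},\eta)$.
\begin{enumerate}
\item[i)] For $n>1$, $M$ is pc flat exactly when $W^{pc}=0$.
\item[ii)] For $n=1$, $W^{pc}$ is always zero, and $M$ is pc flat exactly when
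$F=0$.
\end{enumerate}
\end{thrm}

\begin{cor}\label{cor}
The same conditions characterize the manifolds that are locally pc conformal to
the hyperboloid $HS^{2n+1}=\{|x|^2-|y|^2=1\}\subset\R^{n+1}\times\R^{n+1}$.
\end{cor}

In \cite{IVZ} the conformal factor is found from a nonlinear overdetermined
system, whose four families of integrability conditions are deduced from the
Bianchi identities. Aldape \cite{Al} recently recovered the flatness criterion by
computing the harmonic curvature of the associated parabolic geometry. In the
language of differential equations the criterion is much older. It goes back to
Lie, Tresse and Cartan \cite{Car} for $n=1$ and to Hachtroudi \cite{Ha} for
$n>1$. See \cite{DMT} for a treatment by Cartan connections and \cite{Me} for one
by auxiliary overdetermined systems. One can also pass to a projective structure
on a leaf space \cite{Ta,Cap,MFMZ} and finish with Weyl's theorem on projective
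flatness. Each of these routes ends with the Frobenius theorem, applied to an
auxiliary system whose compatibility has to be proved.

Our argument removes this step. The leaves of $H^+$ project to hypersurfaces in
the leaf space of $H^-$, and the curvature condition makes them totally geodesic
for some connection. This reduction is known, cf.\ \cite{Car,Me,MFMZ}, and is
reproved in Lemma~\ref{conn}. For $n>1$, the hypersurfaces through a given point
are hyperplanes in normal coordinates at that point, and two such points are
enough to straighten all the hypersurfaces. The idea of projecting from two points
is borrowed from F.~Schur's work on the axiom of planes in Riemannian geometry
\cite{Sch}, see also \cite[Ch.~V]{Car2}. For $n=1$, a change of coordinates turns
the condition $F=0$ into the statement that we are dealing with a second order
Riccati equation. Its linearization is classical, cf.\ \cite{CGR}. The invariance
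of $W^{pc}$ and $F$ is checked by the standard device of taking first variations.

Apart from basic facts on linear connections and foliations, we use only the
existence of the canonical connection \cite{Zam} and of convex neighborhoods.
From \cite{IVZ} we take only the definitions.

\begin{conv}
\begin{enumerate}[a)]
\item $X,Z$ are sections of $H^+$, $Y,V$ are sections of $H^-$, and $A,B,C,E$ are
arbitrary horizontal fields. Repeated indices are summed.
\item $X_i$, $Y^i$ are frames of $H^+$, $H^-$ with $g(X_i,Y^k)=\delta_i^k$. The
traces of a bilinear form $P$ are
\[
P(e_a,e_a)=P(Y^i,X_i)+P(X_i,Y^i),\qquad P(e_a,Ie_a)=P(Y^i,X_i)-P(X_i,Y^i).
\]
\item $\nabla^2_{A,B}=\nabla_A\nabla_B-\nabla_{\nabla_AB}$,
$\nabla du(A,B)=\nabla^2_{A,B}u$ and $\omega(A,B)=g(IA,B)$.
\end{enumerate}
\end{conv}

\section{Integrable para-contact manifolds}

\subsection{The canonical connection}
Let $\xi$ be the Reeb field, normalized by $\eta(\xi)=-1$ and
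$d\eta(\xi,\cdot)=0$. By \cite{Zam} there is a unique linear connection $\nabla$
which preserves $\eta,\xi,I,g$ and whose torsion has two properties:
$T(A,B)=-d\eta(A,B)\xi$, and $T(\xi,\cdot)$ is a $g$-symmetric endomorphism of
$\HH$ interchanging $H^+$ and $H^-$. Put
\begin{gather*}
\tau(A,B)=g(T(\xi,A),B),\qquad
R(A,B,C,E)=g\bigl(([\nabla_A,\nabla_B]-\nabla_{[A,B]})C,E\bigr),\\
\rho(A,B)=\tfrac12R(A,B,e_a,Ie_a),\qquad \Scal=R(e_a,e_b,e_b,e_a).
\end{gather*}
It is convenient to work with $\zeta=2\xi$, for which
\begin{equation}\label{br}
[X,Y]=\nabla_XY-\nabla_YX+g(X,Y)\zeta .
\end{equation}
Denote by subscripts $\pm$ the projections in $TM=H^+\oplus H^-\oplus\R\zeta$.
The torsion conditions give
\begin{equation}\label{can}
\begin{gathered}
\nabla_YX=[Y,X]_+,\qquad \nabla_XY=[X,Y]_-,\qquad \nabla_\zeta X=[\zeta,X]_+,\\
2\tau(X,Z)=-g([\zeta,X]_-,Z),\qquad 2\tau(Y,V)=-g([\zeta,Y]_+,V).
\end{gathered}
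\end{equation}
The remaining derivatives are determined by $\nabla g=0$.

\subsection{Adapted charts}
Fix a point of $M$, the \emph{base point}, and let $\pi:M\to N^{n+1}$ be the
projection of a neighborhood onto the space of leaves of $H^-$. Take any chart
$(x^1,\dots,x^n,z)$ on $N$ with $\partial_z$ transversal to the hyperplane
$\pi_*\HH$ at the base point. As $\eta$ vanishes on the fibers of $\pi$, it is a
multiple of
\[
\theta=2(dz-p_i\,dx^i)
\]
for some functions $p_i$. The contact condition says that $(x,z,p)$ is a chart on
$M$, which we call \emph{adapted}. In particular, $\pi_*\HH$ identifies $M$
locally with an open set of tangent hyperplanes of $N$.

The bundle $H^-$ is spanned by $\partial^k=\partial/\partial p_k$. Its isotropic
complement $H^+$ is spanned by
\[
D_i=\partial_{x^i}+p_i\partial_z+f_{ij}\partial^j,\qquad f_{ij}=f_{ji}.
\]
Since $H^+$ is involutive, there is a leaf through each $(x,z,p)$. It is the
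1-jet of a solution of
\begin{equation}\label{pde}
z_{x^ix^j}=f_{ij}(x,z,z_x).
\end{equation}
The graphs of these solutions will be called \emph{solution hypersurfaces}. They
are the projections to $N$ of the leaves of $H^+$, so they do not depend on the
chart.

\begin{lemma}\label{gauge}
For the contact form $\theta$ we have $g(D_i,\partial^k)=\delta_i^k$ and
$\nabla_{D_i}D_j=(\partial^lf_{ij})D_l$. The frame $D_j,\partial^l$ is parallel
along $H^-$ and along $\zeta=-\partial_z$. Moreover,
\[
R(D_i,\partial^k,D_j,\partial^l)=-\partial^k\partial^lf_{ij},\qquad
2\tau(D_i,D_j)=\partial_zf_{ij},\qquad \tau(\partial^k,\partial^l)=0.
\]
\end{lemma}

\begin{proof}
We have $d\theta=2\,dx^i\wedge dp_i$, which gives $g$ and $\zeta$. Now insert
\[
[D_i,\partial^k]=\delta_i^k\zeta-(\partial^kf_{ij})\partial^j,\qquad
[\zeta,D_i]=-(\partial_zf_{ij})\partial^j,\qquad [\zeta,\partial^k]=0
\]
into \eqref{can} and use $\nabla g=0$. The only nonzero term of
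$R(D_i,\partial^k)D_j$ is $-\nabla_{\partial^k}\nabla_{D_i}D_j$.
\end{proof}

\section{Basic examples}

\subsection{The hyperbolic Heisenberg group}
On $\QH$ put $x=u+v$, $p=u-v$ and $z=\frac12(|u|^2-|v|^2-t)$. Then
$\tilde\Theta=dz-p_i\,dx^i$, and $H^+$, $H^-$ are cut out of $\HH$ by $dp=0$ and
$dx=0$, respectively. This is an adapted chart with $f=0$, which proves the
following.

\begin{prop}\label{flat}
$M$ is pc flat if and only if every point has an adapted chart in which $f=0$,
that is, in which the solution hypersurfaces are affine hyperplanes.
\end{prop}

The map $(z,p)\mapsto(-z,-p)$ reverses $\tilde\Theta$ and preserves $H^\pm$.
Hence it makes no difference if the conformal factor is required to be positive.

\subsection{The hyperboloid}
In the coordinates $\alpha=x+y$, $\beta=x-y$ the hyperboloid $HS^{2n+1}$ is given
by $\alpha\cdot\beta=1$. The leaves of $H^-$ and $H^+$ of its standard structure
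are the level sets of $\alpha$ and $\beta$, respectively. Thus $\alpha$ is a chart
on $N$ in which the solution hypersurfaces are hyperplanes. So $HS^{2n+1}$ is pc
flat, and Corollary~\ref{cor} follows from Theorem~\ref{main2}.

\section{Paracontact conformal curvature}

\subsection{Conformal changes}
Multiplying $\eta$ by a constant of either sign changes neither $\nabla$ nor
$\tau$. It is therefore enough to consider $\bar\eta=e^u\eta$. Let $u^\pm\in H^\pm$
be the components of the horizontal gradient of $u$, so that $g(u^+,Y)=Yu$ and
$g(X,u^-)=Xu$. The field $\zeta'=\zeta-u^++u^-$ lies in the kernel of
$du\wedge\eta+d\eta$, whence $\bar\zeta=e^{-u}\zeta'$. The new projections
therefore agree with the old ones on $\HH$, and they send $\zeta$ to $u^+$ and
$-u^-$. Now \eqref{br}, \eqref{can} and $\bar\nabla(e^ug)=0$ yield
\begin{equation}\label{change}
\begin{aligned}
\bar\nabla_YZ&=\nabla_YZ-g(Z,Y)u^+,&
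\bar\nabla_XZ&=\nabla_XZ+(Xu)Z+(Zu)X,\\
\bar\nabla_XV&=\nabla_XV-g(X,V)u^-,&
\bar\nabla_YV&=\nabla_YV+(Yu)V+(Vu)Y.
\end{aligned}
\end{equation}
Projecting $[\zeta',Z]$ and $[\zeta',Y]$ to $H^+$ in the same way, we find
\begin{equation}\label{change2}
\begin{aligned}
\bar\nabla_{\zeta'}Z&=\nabla_{\zeta'}Z+\nabla_Zu^+-(Zu)u^+,\\
2\bar\tau(Y,V)&=2\tau(Y,V)-\nabla du(Y,V)+(Yu)(Vu).
\end{aligned}
\end{equation}

Let $\delta$ denote the derivative at $t=0$ along the family $e^{tu}\eta$. If an
object built from $\eta$ has zero variation for all $\eta$ and $u$, then it is
constant along these families, hence conformally invariant. For this reason only
the terms linear in $u$ will matter.

\subsection{The conformal curvature tensor}
Following \cite{IVZ}, put
\[
L(A,B)=\frac{\rho(A,IB)}{2(n+2)}-\tau(IA,B)-\frac{\Scal}{8(n+1)(n+2)}\,g(A,B),
\]
\begin{align*}
PW&(A,B,C,E)=R(A,B,C,E)\\
&+g(A,C)L(B,E)+g(B,E)L(A,C)-g(B,C)L(A,E)-g(A,E)L(B,C)\\
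&+\omega(A,C)L(B,IE)+\omega(B,E)L(A,IC)-\omega(B,C)L(A,IE)-\omega(A,E)L(B,IC)\\
&+\omega(A,B)[L(C,IE)-L(IC,E)]+\omega(C,E)[L(A,IB)-L(IA,B)],
\end{align*}
\begin{equation}\label{defW}
2W^{pc}(A,B,C,E)=PW(A,B,C,E)-PW(IA,IB,C,E).
\end{equation}
For $n=1$ put also
\begin{equation}\label{defF}
\begin{aligned}
F(A,B)={}&\nabla d\Scal(A,IB)+\nabla d\Scal(B,IA)+3g(A,B)\nabla d\Scal(e_a,Ie_a)\\
&+16(\nabla^2_{A,e_a}\tau)(B,e_a)+16(\nabla^2_{B,e_a}\tau)(A,e_a)\\
&-48(\nabla^2_{e_a,Ie_a}\tau)(A,IB)+36\,\Scal\,\tau(A,B).
\end{aligned}
\end{equation}

Inserting eigenvectors of $I$ in \eqref{defW} shows that $W^{pc}$ is skew in each
pair of arguments, and vanishes if either pair lies in a single eigenbundle. So we
may regard $W^{pc}$, and likewise $R$, as a tensor in $(X,Y,Z,V)$ only. For a
bilinear form $m$ on $H^+\times H^-$ write
\[
g*m=g(X,Y)m(Z,V)+g(Z,V)m(X,Y)+g(X,V)m(Z,Y)+g(Z,Y)m(X,V).
\]
The definition then reads
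\begin{equation}\label{W}
W^{pc}=R-g*2L,\qquad
2L(X,Y)=\frac{R(X,Y,X_i,Y^i)}{n+2}
-\frac{R(X_i,Y^j,X_j,Y^i)}{2(n+1)(n+2)}\,g(X,Y).
\end{equation}

\begin{lemma}\label{proj}
The linear map $R\mapsto W^{pc}$ defined by \eqref{W} is unchanged when $g$ is
rescaled. Its kernel consists of the tensors $g*m$. For $n=1$ it is the zero map.
\end{lemma}

\begin{proof}
For fixed $R$, multiplying $g$ by $\mu$ divides $L$ by $\mu$. If $R=g*m$, the two
traces in \eqref{W} are $(n+2)m+(\tr m)g$ and $2(n+1)\tr m$, where
$\tr m=m(X_i,Y^i)$. Hence $2L=m$ and $W^{pc}=0$. Conversely, $W^{pc}=0$ means
$R=g*2L$. For $n=1$ every tensor is of the form $g*m$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
The variation $S=\delta\nabla$ changes the curvature operator by
$(\nabla_XS)_Y-(\nabla_YS)_X+S_{T(X,Y)}$, where $T(X,Y)=-g(X,Y)\zeta$. By
\eqref{change} and \eqref{change2},
\begin{equation}\label{dR}
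\delta\bigl(R(X,Y)Z\bigr)=-g(Z,Y)\nabla_Xu^+-g(X,Y)\nabla_Zu^+
-\nabla du(Y,X)Z-\nabla du(Y,Z)X.
\end{equation}
Pair this with $V$. The skew part of $\nabla du$ is given by
$\nabla du(X,Y)-\nabla du(Y,X)=g(X,Y)\,\zeta u$, and its contributions cancel.
What remains is $-g*m$, with $m$ the symmetric part of $\nabla du$. In other
words, the $(0,4)$ tensor $R$ satisfies $\delta(e^{-tu}R)=-g*m$.
Lemma~\ref{proj} gives $\delta(e^{-tu}W^{pc})=0$, and the theorem follows. \qed

\subsection{The tensor $F$}
Let $n=1$. Fix nowhere vanishing local sections $X,Y$ and put $\gamma=g(X,Y)$. A
\emph{component of type $(j,k)$} is the value of a covariant tensor on $j$ copies
of $X$ and $k$ copies of $Y$. Subscripts $1,2,0$ denote covariant derivatives of
the tensor along $X,Y,\gamma\zeta$. They raise the type by $(1,0)$, $(0,1)$,
$(1,1)$ and are read from left to right, so that $h_{12}=\nabla^2_{Y,X}h$. Define
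components $\kappa,a,b$ of types $(1,1)$, $(2,0)$, $(0,2)$ by
\[
R(X,Y)X=\kappa X,\qquad a=2\tau(X,X),\qquad b=2\tau(Y,Y).
\]
Then $\Scal=2\kappa/\gamma$, and \eqref{defF} becomes
\begin{equation}\label{Fcomp}
\begin{aligned}
\gamma F(X,X)&=4\Psi,&\Psi&=\kappa_{11}+10a_{21}-6a_{12}+9\kappa a,\\
\gamma F(Y,Y)&=-4\Phi,&\Phi&=\kappa_{22}-10b_{12}+6b_{21}-9\kappa b,
\end{aligned}
\end{equation}
together with $\gamma F(X,Y)=8(a_{22}+b_{11}-\kappa_{21}+\kappa_{12})$.

\begin{prop}\label{Finv}
We have $F(X,Y)=0$, and $\Phi,\Psi$ are unchanged by pc conformal changes. Thus
$F_{\mu\eta}=\mu^{-1}F_\eta$.
\end{prop}

\begin{proof}
The curvature acts on $H^+$ by a 2-form $\Omega$ and on $H^-$ by $-\Omega$, with
$\Omega(X,Y)=\kappa$. The torsion is
\[
T(X,Y)=-\gamma\zeta,\qquad T(\gamma\zeta,X)=aY,\qquad T(\gamma\zeta,Y)=bX.
\]
On the triple $X,Y,\gamma\zeta$ the first Bianchi identity gives
$\Omega(\gamma\zeta,Y)=b_1$ and $\Omega(\gamma\zeta,X)=-a_2$. The second then
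gives $\kappa_0=a_{22}+b_{11}$. For $h$ of type $(j,k)$ the Ricci identities are
\[
h_{21}-h_{12}=h_0-(j-k)\kappa h,\qquad h_{20}-h_{02}=-bh_1-(j-k)b_1h.
\]
Taking $h=\kappa$ in the first, we get $F(X,Y)=0$. Using the first to eliminate
the subscript $0$ from the second, we get
\begin{equation}\label{comm}
h_{122}-2h_{212}+h_{221}=\kappa h_2-bh_1+(j-k)(\kappa_2-b_1)h.
\end{equation}

By \eqref{change}, \eqref{change2} and \eqref{dR} we have
$\delta\kappa=-2(u_{12}+u_{21})$, $\delta b=-u_{22}$ and
\[
\delta(h_1)=(\delta h)_1-(2j-k)u_1h,\qquad
\delta(h_2)=(\delta h)_2-(2k-j)u_2h.
\]
Consequently,
\begin{align*}
\delta(\kappa_{22})&=(\delta\kappa)_{22}-\kappa u_{22}-4\kappa_2u_2,\\
\delta(b_{12})&=(\delta b)_{12}+2bu_{12}+2b_2u_1-3b_1u_2,\\
\delta(b_{21})&=(\delta b)_{21}-4bu_{21}+3b_2u_1-4b_1u_2,
\end{align*}
and so
\begin{align*}
\delta\Phi={}&-2u_{1222}-2u_{2122}+10u_{2212}-6u_{2221}\\
&+8\kappa u_{22}-4\kappa_2u_2-2bu_{12}-6bu_{21}-2b_2u_1+6b_1u_2.
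\end{align*}
Now write \eqref{comm} for $h=u$ and differentiate along $Y$, then write it for
$h=u_2$:
\begin{align*}
u_{1222}-2u_{2122}+u_{2212}&=\kappa u_{22}+\kappa_2u_2-bu_{12}-b_2u_1,\\
u_{2122}-2u_{2212}+u_{2221}&=\kappa u_{22}-\kappa_2u_2-bu_{21}+b_1u_2.
\end{align*}
Twice the first equation plus six times the second is exactly $\delta\Phi=0$.

Finally, replace $(I,g)$ by $(-I,-g)$. This preserves $\nabla$ and $\kappa$,
interchanges $X$ with $Y$ and $a$ with $-b$, and so turns $\Phi$ into $\Psi$.
Hence $\Psi$ is invariant as well.
\end{proof}

\section{The converse problem. Proof of Theorem \ref{main2}}

Lemma~\ref{proj} shows that $W^{pc}=0$ when $n=1$. If $M$ is pc flat, take adapted
charts with $f=0$. By Lemma~\ref{gauge} the form $\theta$ has $W^{pc}=0$, and
$F=0$ if $n=1$. By Theorem~\ref{main1} and Proposition~\ref{Finv} the same is true
of $\eta$.

For the converse, assume from now on that $n>1$ and $W^{pc}=0$, or that $n=1$ and
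$F=0$. By invariance, this assumption holds for the form $\theta$ of every adapted
chart. We shall find an adapted chart with $f=0$ near an arbitrary base point,
which suffices by Proposition~\ref{flat}. Let $o\in N$ be the projection of the
base point, and write $f(v,v)=f_{ij}v^iv^j$.

\begin{lemma}\label{conn}
Near $o$ there is a torsion-free connection on $N$ for which the solution
hypersurfaces are totally geodesic. In every adapted chart its Christoffel symbols
satisfy
\begin{equation}\label{Gamma}
f(v,v)=p_k\Gamma^k(\hat v,\hat v)-\Gamma^z(\hat v,\hat v),\qquad
\hat v=(v,\,p\cdot v).
\end{equation}
\end{lemma}

\begin{proof}
The graph of $z(x)$ is totally geodesic exactly when $z_{x^ix^j}v^iv^j$ equals the
right-hand side of \eqref{Gamma} with $p=z_x$. So it suffices to achieve
\eqref{Gamma} in one chart, and we take one with $p=0$ at the base point. We claim
that
\begin{equation}\label{cubic}
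f(v,v)=K_0(v,v)+p_k\bigl[K_1^k(v,v)+(p\cdot v)K_2^k(v)+(p\cdot v)^2K_3^k\bigr],
\end{equation}
where $K_0,K_1^k$ are quadratic forms, $K_2^k$ are linear forms and $K_3^k$ are
scalars, all depending only on $(x,z)$. Given this, we define the connection on a
vector $(v,c)$ by $\Gamma^z=-K_0(v,v)$ and
$\Gamma^k=K_1^k(v,v)+cK_2^k(v)+c^2K_3^k$.

Let $n=1$ and take $X=D_1$, $Y=\partial_p$. Lemma~\ref{gauge} gives
$\kappa=-f_{pp}$ and $b=0$, so $0=\Phi=-f_{pppp}$. This is \eqref{cubic}.

Let $n>1$ and put $\partial_q=q_k\partial^k$. By Lemmas~\ref{gauge} and
\ref{proj}, $\partial_q^2f(v,v)=0$ whenever $q\cdot v=0$. Hence every
$p$-derivative of $f(v,v)$ involving two directions that annihilate $v$ is zero.
At a fixed point, consider the polynomial $P_r(q,v)=\partial_q^rf(v,v)$, $r\ge2$.
Write
\[
v^1q=(q\cdot v)(1,0,\dots,0)+q',\qquad q'\cdot v=0,
\]
and expand $(v^1)^rP_r$. Only the terms containing $q'$ at most once survive, so
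$(v^1)^rP_r$ is divisible by $(q\cdot v)^{r-1}$ in $\R[q,v]$. Since $n>1$, the
polynomials $v^1$ and $q\cdot v$ are coprime. Therefore $(q\cdot v)^{r-1}$ divides
$P_r$. But $P_4$ is quadratic in $v$, so it vanishes at every point. Taylor's
formula at $p=0$ now gives \eqref{cubic}.
\end{proof}

\subsection{Dimension greater than three}
Shrink $M$ to a flow box of $H^+$, so that all solution hypersurfaces are graphs
over one ball. By Whitehead's theorem \cite[Ch.~I, Theorem~6.2]{He}, the point $o$
has a neighborhood $U\subset\pi(M)$ which is a normal neighborhood of each of its
points for the connection of Lemma~\ref{conn}. Call a connected component of the
intersection of $U$ with a solution hypersurface a \emph{plane}. A plane is
totally geodesic and closed in $U$, so it contains every geodesic of $U$ that is
tangent to it at some point. It follows that
\begin{equation}\label{star}
\text{a plane $S$ is the linear hyperplane $T_OS$ in normal coordinates at any
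$O\in S$.}
\end{equation}
Indeed, that hyperplane lies in $S$, and it is open and closed in $S$.

\smallskip
\textbf{Step 1: two centers.} Let $S_0\ni o$ be the plane determined by the base
point. Since $\dim S_0=n\ge2$, we can choose $O,\tilde O\in S_0$ such that the
geodesics $oO$ and $o\tilde O$ have independent directions at $o$. By
\eqref{star}, the geodesic $\sigma$ of $U$ through $O$ and $\tilde O$ lies in
$S_0$. It misses $o$.

Take a parallel frame $E_0,\dots,E_n$ along $\sigma$, with $E_1=\dot\sigma$ and
$E_1,\dots,E_n$ tangent to $S_0$. It defines normal coordinates $s^0,\dots,s^n$ at
$O$ and $\tilde s^0,\dots,\tilde s^n$ at $\tilde O$, in which
$S_0=\{s^0=0\}=\{\tilde s^0=0\}$. As $o\notin\sigma$, neither $(s^2,\dots,s^n)$
nor $(\tilde s^2,\dots,\tilde s^n)$ vanishes at $o$. After a constant linear
change of $E_2,\dots,E_n$, the coordinates $s^2$ and $\tilde s^2$ are both nonzero
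at $o$.

Every tangent hyperplane at $O$ or $\tilde O$ close to that of $S_0$ is tangent to
a plane. So by \eqref{star}, for small $\alpha\in\R^n$ the sets
\[
S_\alpha=\{s^0=\alpha_is^i\},\qquad
\tilde S_\alpha=\{\tilde s^0=\alpha_i\tilde s^i\}
\]
are planes. If $\alpha_1=0$, then $S_\alpha$ contains $\sigma$ and its tangent
spaces are parallel along $\sigma$. Hence $S_\alpha=\tilde S_\alpha$ in this case,
again by \eqref{star}. Near $o$, solve the two equations of this plane for
$\alpha_2$. For all small $\alpha_3,\dots,\alpha_n$ we obtain
\[
\frac{s^0-\sum_{k\ge3}\alpha_ks^k}{s^2}
=\frac{\tilde s^0-\sum_{k\ge3}\alpha_k\tilde s^k}{\tilde s^2}.
\]
Thus $s^k/s^2=\tilde s^k/\tilde s^2$ for $k=0$ and for $k\ge3$.

\smallskip
\textbf{Step 2: the chart.} Near $o$ define
\[
x^1=\frac{s^1}{s^2},\qquad x^2=\frac{\tilde s^1}{\tilde s^2},\qquad
x^k=\frac{s^k}{s^2}=\frac{\tilde s^k}{\tilde s^2}\quad(k\ge3),\qquad
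z=\frac{s^0}{s^2}=\frac{\tilde s^0}{\tilde s^2}.
\]
If $x^2$ is omitted, the common kernel of the differentials of these functions at
$o$ is the direction of $oO$. If $x^1$ is omitted, it is the direction of
$o\tilde O$. These directions differ, so $(x,z)$ is a chart. In it,
$S_0=\{z=0\}$, and $S_\alpha$, $\tilde S_\alpha$ are the graphs
\[
z=\alpha_1x^1+\alpha_2+\sum_{k\ge3}\alpha_kx^k,\qquad
z=\alpha_1x^2+\alpha_2+\sum_{k\ge3}\alpha_kx^k .
\]
All these affine functions solve \eqref{pde}. Hence, in the corresponding adapted
chart, $f$ vanishes near the base point wherever $p_1=0$ or $p_2=0$.

\smallskip
\textbf{Step 3: $f=0$.} Fix $(x,z)$ near $o$. By \eqref{Gamma}, $f(v,v)$ is a
polynomial in $p$, so it vanishes on the whole of $\{p_1=0\}$ and $\{p_2=0\}$.
Also by \eqref{Gamma}, it is an affine function on each hyperplane
$\Pi=\{p\cdot v=c\}$. If $v^1v^2c\ne0$, then $\{p_1=0\}$ and $\{p_2=0\}$ cut $\Pi$
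in two distinct hyperplanes of $\Pi$. An affine function vanishing on both is
zero. By continuity $f=0$, and part i) is proved.

\subsection{The three dimensional case}
Choose the chart on $N$ so that the curves $x=\mathrm{const}$ are geodesics
transversal to the line $\pi_*\HH$ at the base point. Then $\Gamma^x_{zz}=0$, and
by \eqref{Gamma} the polynomial $f$ has degree at most two in $p$. Let $K(x,z)$ be
the coefficient of $p^2$. Replace $z$ by a function $\bar z(x,z)$ with
$\bar z_{zz}+K\bar z_z=0$ and $\bar z_z\ne0$. Along solutions,
\[
\bar z'=\bar z_x+\bar z_zp,\qquad
\bar z''=\bar z_zf+\bar z_{zz}p^2+2\bar z_{xz}p+\bar z_{xx},
\]
so the quadratic term disappears. We may thus assume that $f=P(x,z)+Q(x,z)p$.

Take $X=D=D_1$ and $Y=\partial_p$. Lemma~\ref{gauge} gives $\kappa=0$, $a=f_z$ and
\[
a_{21}=DQ_z-QQ_z,\qquad a_{12}=\partial_p(Df_z-2Qf_z)=a_{21}+f_{zz}.
\]
By \eqref{Fcomp},
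\[
0=\Psi=4Q_{xz}-4QQ_z-6P_{zz}-2pQ_{zz}.
\]
The coefficient of $p$ shows that $Q=h-3cz$, and the remaining terms give
$P_{zz}=2cQ-2c'$. Hence
\[
P=k_0+k_1z+(ch-c')z^2-c^2z^3,
\]
where $c,h,k_0,k_1$ are functions of $x$. The equation $z''=P+Qz'$ is therefore
equivalent to the Riccati system
\begin{equation}\label{ric}
z'=y-cz^2,\qquad y'=k_0+k_1z+(h-cz)y.
\end{equation}

Let $\psi_0(x),\psi_1(x),\psi_2(x)$ be a moving basis of $\R^3$ solving the linear
system
\[
\psi_0'=c\psi_1,\qquad \psi_1'=\psi_2,\qquad
\psi_2'=k_0\psi_0+k_1\psi_1+h\psi_2,
\]
and put $\ell=\psi_1-z\psi_0$ and $\ell_*=\psi_2-y\psi_0$. Along a solution of
\eqref{ric},
\[
\ell'=\ell_*-cz\,\ell,\qquad \ell_*'=(k_1-cy)\ell+h\ell_*,
\]
so the span of $\ell$ and $\ell_*$ is constant. Consequently the map
$(x,z)\mapsto[\ell]\in\R\mathbb P^2$ sends every solution curve into a line. This
map is a local diffeomorphism, because $\ell$, $\ell_z=-\psi_0$ and
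$\ell_x=\psi_2-cz\psi_1$ are linearly independent. Pulling back suitable affine
coordinates of $\R\mathbb P^2$, we obtain an adapted chart with $f=0$. This proves
part ii) and completes the proof of Theorem~\ref{main2}. \qed

\begin{thebibliography}{99}

\bibitem{Al} T. Aldape, \emph{Weyl forms in parabolic contact geometries},
arXiv:2608.19386.

\bibitem{Cap} A. \v Cap, \emph{Correspondence spaces and twistor spaces for
parabolic geometries}, J. Reine Angew. Math. \textbf{582} (2005), 143--172.

\bibitem{CGR} J. F. Cari\~nena, P. Guha, M. F. Ra\~nada, \emph{Geometrical and
dynamical aspects of nonlinear higher-order Riccati systems}, arXiv:1507.00512.

\bibitem{Car} \'E. Cartan, \emph{Sur les vari\'et\'es \`a connexion projective},
Bull. Soc. Math. France \textbf{52} (1924), 205--241.

\bibitem{Car2} \'E. Cartan, \emph{Le\c cons sur la g\'eom\'etrie des espaces de
Riemann}, 2nd ed., Gauthier-Villars, Paris, 1946.

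\bibitem{DMT} B. Doubrov, A. Medvedev, D. The, \emph{Homogeneous integrable
Legendrian contact structures in dimension five}, arXiv:1411.3288.

\bibitem{Ha} M. Hachtroudi, \emph{Les espaces d'\'el\'ements \`a connexion
projective normale}, Hermann, Paris, 1937.

\bibitem{He} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric
spaces}, Academic Press, New York, 1978.

\bibitem{IVZ} S. Ivanov, D. Vassilev, S. Zamkovoy, \emph{Conformal paracontact
curvature and the local flatness theorem}, Geom. Dedicata \textbf{144} (2010),
79--100; arXiv:0707.3773.

\bibitem{MFMZ} T. Ma, K. J. Flood, V. S. Matveev, V. \v Z\'adn\'{\i}k,
\emph{Canonical curves and Kropina metrics in Lagrangian contact geometry},
arXiv:2301.09907.

\bibitem{Me} J. Merker, \emph{Explicit differential characterization of PDE
systems pointwise equivalent to $Y_{X^{j_1}X^{j_2}}=0$}, arXiv:math/0411637.

\bibitem{Sch} F. Schur, \emph{Ueber den Zusammenhang der R\"aume constanten
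Riemann'schen Kr\"ummungsmaasses mit den projectiven R\"aumen}, Math. Ann.
\textbf{27} (1886), 537--567.

\bibitem{Ta} M. Takeuchi, \emph{Lagrangean contact structures on projective
cotangent bundles}, Osaka J. Math. \textbf{31} (1994), 837--860.

\bibitem{Zam} S. Zamkovoy, \emph{Canonical connections on paracontact manifolds},
Ann. Global Anal. Geom. \textbf{36} (2009), 37--60.

\end{thebibliography}
\end{document}
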